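\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sg}{sg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{An involution relating overpartition ranks to class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Lovejoy expressed the excess of overpartitions of even rank over
those of odd rank in terms of Hurwitz class numbers, and asked for an involution
that explains this. We construct one, both for Dyson's rank and for the $M2$-rank.
The construction also extends their identities from the parity of the rank to its
whole distribution, and gives Gauss's three squares theorem as a special case.
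\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper gives a refinement and a combinatorial explanation of the connection
between overpartition ranks and the Hurwitz class numbers $H(n)$. As usual
$H(0)=-\frac1{12}$, and $H(n)=0$ for $n\equiv1,2\pmod 4$. We write
\[
\mathcal H(q):=\sum_{n\ge0}H(n)q^n,\qquad \Theta(q):=\sum_{n\in\Z}q^{n^2},\qquad
\sum_{n\ge0}r_3(n)q^n:=\Theta(q)^3 .
\]

An \emph{overpartition} $\lambda$ consists of a finite set of overlined positive
parts and a finite multiset of non-overlined positive parts. Let $|\lambda|$ be the
sum of the parts, $\ell(\lambda)$ the largest, and $n(\lambda)$ their number.
Dyson's rank and Lovejoy's $M2$-rank \cite{Lo} are
\[
\rho_1(\lambda):=\ell(\lambda)-n(\lambda),\qquad
\rho_2(\lambda):=\lceil \ell(\lambda)/2\rceil-n(\lambda)+n(\lambda_o)-\chi(\lambda).
\]
Here $\lambda_o$ consists of the odd non-overlined parts, and $\chi(\lambda)$ is $1$
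if $\ell(\lambda)$ is odd and does not occur overlined, and $0$ otherwise. The empty
overpartition has rank $0$. For $d\in\{1,2\}$ put
\[
\mathcal O_d(w;q):=\sum_\lambda w^{\rho_d(\lambda)}q^{|\lambda|}
=\sum_{m,n}\ov N_d(m,n)w^mq^n,\qquad
\ov\alpha_d(n):=\sum_m(-1)^m\ov N_d(m,n).
\]
Using weak Maass forms, Bringmann and Lovejoy \cite[Theorem 1.1]{BL} proved that
\begin{equation}\label{BL}
\mathcal O_1(-1;-q)=-16\mathcal H(q)-\tfrac13\Theta(q)^3,\qquad
\mathcal O_2(-1;q)=-8\mathcal H(q)+\tfrac13\Theta(q)^3 .
\end{equation}
So, of the roughly $e^{\pi\sqrt n}$ overpartitions of $n$, all but
$O(n^{1/2+\varepsilon})$ cancel in $\ov\alpha_d(n)$. In the fifth remark of their
introduction they asked for a natural involution which reverses the parity of the
rank, and whose exceptional set is visibly counted by class numbers.

Later work in this area has relied on modular forms and $q$-series. Williams
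\cite{Wi} realized the second series in \eqref{BL}, up to signs, as a component of a
vector-valued mock Eisenstein series. Other partition-theoretic series with class
number coefficients appear in \cite{ABL,CC}, and Garvan \cite{Ga} expanded a theta
multiple of $\mathcal O_1(w;q)$ as a Hecke--Rogers double sum. To our knowledge the
question about an involution has remained open.

We state our results in terms of the sets
\[
\T_d(n):=\{(x,y,z)\in\Z_{\ge0}^3:\ xy+yz+zx=n,\ \ y\equiv z \ (\mathrm{mod}\ d)\}
\qquad(n\ge1).
\]
A triple stands for the quadratic form $[x+y,2x,x+z]$ of discriminant $-4n$, which is
reduced when $x\le y\le z$. Give it the multiplicity $\omega(x,y,z):=4$ if $xyz>0$,
and $\omega(x,y,z):=2$ otherwise. Finally, let
\[
P(w;q):=\prod_{n\ge1}\frac{(1-q^n)^2(1-wq^n)(1-q^n/w)}{(1+q^n)^2(1+wq^n)(1+q^n/w)}.
\]
Our first theorem determines every $\ov N_d(m,n)$ from binary quadratic forms.

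\begin{theorem}\label{refine}
For $d\in\{1,2\}$ we have, as formal power series in $q$,
\[
P(w;q^d)\,\mathcal O_d(w;q)=1-\sum_{n\ge1}\ \sum_{(x,y,z)\in\T_d(n)}
\omega(x,y,z)\,(-1)^{x+\frac{y+z}{d}}\,w^{\frac{y-z}{d}}\,q^n .
\]
\end{theorem}

The values $w=-1$ and $w=1$ recover \eqref{BL} and Gauss's theorem.

\begin{corollary}\label{recover}
For $n\ge1$ we have
\begin{gather*}
\ov\alpha_1(n)=(-1)^{n+1}\bigl(4H(4n)+8H(n)\bigr),\qquad
\ov\alpha_2(n)=4H(4n)-16H(n),\\
r_3(n)=12H(4n)-24H(n).
\end{gather*}
In particular, \eqref{BL} holds.
\end{corollary}

Our main result is the involution. It is computed by a walk in which two moves
alternate. The first trades a row of an overpartition for a column. The second leaves
the overpartition alone and adjusts a few auxiliary integers. Let
\begin{align*}
\T_1^*(n)&:=\{(x,y,z)\in\T_1(n):\ x\equiv y \ (\mathrm{mod}\ 2)\},\\
\T_2^*(n)&:=\{(x,y,z)\in\T_2(n):\ y-z\equiv 2x \ (\mathrm{mod}\ 4)\}.
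\end{align*}

\begin{theorem}\label{main}
Let $d\in\{1,2\}$ and $n\ge1$. The walk of Section \ref{walk}, started at an
overpartition $\lambda$ of $n$, stops either at another overpartition $\iota(\lambda)$
of $n$ or at a triple in $\T_d^*(n)$. Let $\E_d(n)$ be the set of $\lambda$ for which it
stops at a triple.
\begin{itemize}
\item[$(i)$] On the complement of $\E_d(n)$, the map $\iota$ is an involution which
changes the parity of $\rho_d$.
\item[$(ii)$] Each $(x,y,z)\in\T_d^*(n)$ is reached from exactly $\omega(x,y,z)$
overpartitions. The sign $(-1)^{\rho_d}$ is constant on $\E_d(n)$, and
\[
\#\E_1(n)=4H(4n)+8H(n),\qquad \#\E_2(n)=|4H(4n)-16H(n)|.
\]
\item[$(iii)$] The number of moves, averaged over the overpartitions of $n$, is
$O(n\log^2 n)$.
\end{itemize}
\end{theorem}

\noindent\emph{Three remarks.}

\noindent 1) The first move is an overpartition version of Dyson's adjoint \cite{Dy}.
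Bressoud and Zeilberger \cite{BZ} used such a map as a sign-reversing involution, and
Berkovich and Garvan \cite{BG} adapted the adjoint to partitions without repeated odd
parts. The second move is in the spirit of Liouville's method
\cite[Chapter XIII]{UH}. The idea of alternating two involutions is due to Garsia and
Milne \cite{GM}.

\noindent 2) Unlike Franklin's involution, $\iota$ is not a single local move. Part
$(iii)$ shows that the walk is short on average. We have not proved a polynomial bound
for the longest walk.

\noindent 3) The case $d=w=1$ of Theorem \ref{refine} is an identity of Andrews
\cite{An} and Crandall \cite{Cr}. Mortenson \cite{Mo1,Mo2} generalized it by evaluating
a three-parameter sum of $q^{xy+yz+zx}$ in terms of Appell--Lerch sums and a theta
quotient. Since $\mathcal O_d$ is essentially an Appell--Lerch sum, Theorem
\ref{refine} is, as a $q$-series identity, a close relative of his formula. Our proof
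is different. It uses the two moves, together with a classical expansion of $P$.

\medskip

For Dyson's rank and odd $n$, the exceptional set can be made visible in the Ferrers
diagram. By a \emph{notched rectangle} we mean an $a\times c$ rectangle with a
$b\times b$ square removed from its outer corner, where $0\le b<\min(a,c)$. Its area
$ac-b^2$ is the determinant of the form $[a,2b,c]$.

\begin{corollary}\label{notch}
For odd $n$ there is an explicit involution which changes the parity of Dyson's rank,
and which is defined on all overpartitions of $n$ except those of even rank whose
diagram is a notched rectangle.
\end{corollary}

For $n=7$ the exceptions are the $16$ overpartitions of shape $(7)$, $(4,3)$,
$(4,1,1,1)$, $(2,2,2,1)$ or $(1^7)$, and indeed $\ov\alpha_1(7)=16$.

Theorem \ref{refine} also shows that the cancellation persists in the alternating
moments of the rank.

\begin{corollary}\label{moments}
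For $d\in\{1,2\}$, each integer $k\ge0$ and each $\varepsilon>0$ we have
\[
\sum_m(-1)^mm^k\,\ov N_d(m,n)=O_{k,\varepsilon}\bigl(n^{k+\frac12+\varepsilon}\bigr).
\]
\end{corollary}

The two ranks are the first members of the family of $M_d$-ranks \cite{JS,Mor}. The
differences for this family are defined, for all $d\ge1$, by
\begin{equation}\label{Md}
\sum_{n\ge0}\ov\alpha_d(n)q^n=\frac{4}{\Theta(-q)}\sum_{n\in\Z}
\frac{(-1)^nq^{n^2+dn}}{(1+q^{dn})^2}.
\end{equation}
Our last result shows that no further member has an exceptional set of polynomial size.

\begin{proposition}\label{sharp}
If $d\ge3$ and $0<c<\pi(1-\frac2d)$, then $|\ov\alpha_d(n)|>e^{c\sqrt n}$ for infinitely
many $n$.
\end{proposition}

\section{Two involutions and the proof of Theorem \ref{refine}}\label{two}

Fix $d\in\{1,2\}$ and write $\rho=\rho_d$.

A \emph{flag} is a triple $(\lambda,m,\epsilon)$, where $\lambda$ is an overpartition,
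$m\in\Z$ and $\epsilon\in\{0,1\}$. It is \emph{high} if $\rho(\lambda)+\epsilon>m$, and
\emph{low} otherwise. The two flags $(\emptyset,0,\epsilon)$ are \emph{trivial}. We begin
with the adjoint map.

\begin{lemma}\label{adjoint}
There is an explicit bijection $\psi$ from the non-trivial low flags to the non-trivial
high flags such that
\[
\psi(\lambda,m,\epsilon)=(\lambda',\,m-2/d,\,\epsilon')\quad\text{with}\quad
|\lambda'|=|\lambda|+dm-1 .
\]
\end{lemma}

\begin{proof}
For $d=1$, the \emph{width} of a part is its size, and every part is \emph{counted}. For
$d=2$, the parts $\ov{2W-1}$, $2W$, $\ov{2W}$ and $2W+1$ have width $W$, and all but the
last are counted. In both cases $\rho(\lambda)=W(\lambda)-c(\lambda)$, where $W(\lambda)$
is the largest width, with $W(\emptyset)=0$, and $c(\lambda)$ is the number of counted
parts.

We extend this formula to \emph{padded} overpartitions. These may also have parts $0$
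and one part $\ov0$, all of which are counted and have width $0$. Given a high flag
$(\lambda,m,\epsilon)$, adjoin $\rho(\lambda)-m\ge1-\epsilon$ zeros to $\lambda$, and
overline one of them if $\epsilon=0$. This identifies the high flags with middle entry
$m$ and the padded overpartitions of rank $m$. The trivial high flag becomes
$\emptyset$.

Given a low flag, put $K:=m-\epsilon+c(\lambda)$. This identifies the low flags with the
triples $(\lambda,K,\epsilon)$ satisfying $K\ge W(\lambda)$. We must therefore match the
triples other than $(\emptyset,0,0)$ with the non-empty padded overpartitions $\mu$.

Let $d=1$. Subtracting $1$ from each part of $\lambda$ gives an arbitrary padded
overpartition with parts less than $K$. To obtain $\mu$, adjoin the part $K-1$ if
$\epsilon=0$, and the part $\ov K$ if $\epsilon=1$. Then $|\mu|=|\lambda|+m-1$ and
$\rho(\mu)=m-2$. The first case produces, once each, the $\mu$ whose largest part occurs
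non-overlined. The second case produces all the other non-empty $\mu$.

Let $d=2$. Put $\delta=1$ if $\ov1$ is a part of $\lambda$, and $\delta=0$ otherwise.
Delete $\ov 1$ if it is present, and subtract $2$ from every other counted part. Call the
result $\nu$. Then
\[
|\nu|=|\lambda|-2c(\lambda)+\delta,\qquad c(\nu)=c(\lambda)-\delta .
\]
Here $\nu$ is an arbitrary padded overpartition whose counted parts have width less than
$K$ and whose other parts have width at most $K$. The value of $\delta$ is arbitrary if
$K\ge1$, and is $0$ if $K=0$. Define $\mu$ by the following table. The last column lists
the counted parts of $\mu$ of maximal width $W=W(\mu)$.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|c|l}
$(\epsilon,\delta)$ & condition & change made to $\nu$ & $W$ & counted parts\\ \hline
$(1,0)$ & & adjoin $2K+1$ & $K$ & none\\
$(0,0)$ & $K\ge1$ & adjoin $\ov{2K-1}$ & $K$ & $\ov{2W-1}$\\
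$(0,0)$ & $K=0$ & replace one $1$ by $\ov0$ & $0$ & $\ov{2W}$, with $W=0$\\
$(1,1)$ & & adjoin $\ov{2K}$ & $K$ & $\ov{2W}$, with $W\ge1$\\
$(0,1)$ & $2K+1\in\nu$ & replace one $2K+1$ & $K$ & $\ov{2W}$, $\ov{2W-1}$\\
 & & \quad by $\ov{2K}$ and $\ov{2K-1}$ & & \\
$(0,1)$ & $2K+1\notin\nu$ & adjoin $2K-2$ & $K-1$ & $2W$, maybe others
\end{tabular}
\end{center}
Every non-empty $\mu$ fits exactly one entry of the last column. That row determines
$K$, $\epsilon$ and $\delta$, and undoing its change gives a permissible $\nu$. So the
table defines a bijection. In every row
\[
|\mu|=|\nu|+2K+2\epsilon-1-\delta,\qquad \rho(\mu)=K+\epsilon-1-\delta-c(\nu).
\]
Hence $|\mu|=|\lambda|+2m-1$ and $\rho(\mu)=m-1$.
\end{proof}

We next define the set on which the two involutions act. Let $\sg(a):=1$ for $a\ge0$ and
$\sg(a):=-1$ for $a<0$. Consider a tuple
\[
S=(\lambda,\epsilon;\,h,j;\,k,r,\eta),\qquad h,j,k,r\in\Z,\quad\epsilon,\eta\in\{0,1\},
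\]
where $\lambda$ is an overpartition. Its flag is $(\lambda,m,\epsilon)$ with
$m:=h+k+2j/d$. We call $S$ high or low according to its flag, and we put $\beta:=0$ if
it is high and $\beta:=1$ if it is low. The tuple is a \emph{state} if
\begin{equation}\label{state}
\sg(h)=\sg(j-\beta),\qquad \sg(k-\eta)=\sg(r-\beta),\qquad r=0\ \text{ whenever }k=0 .
\end{equation}
Equivalently, the following two conditions hold.
\begin{itemize}
\item[(A)] If $j\ne0$, then $\sg(h)=\sg(j)$. If $j=0$, then $h\ge0$ exactly when $S$ is
high.
\item[(B)] If $r\ne0$, then $kr>0$. If $r=0$, then $k\ge\eta$ exactly when $S$ is high.
\end{itemize}
The \emph{size} and the \emph{sign} of a state are
\[
|S|:=|\lambda|+j(j+dh)+dkr,\qquad s(S):=\sg(h)\sg(k-\eta)(-1)^{h+k+r}.
\]
The three terms of $|S|$ are non-negative. One may picture a state as an overpartition
together with two rectangles.

Let $\ov p(n)$ be the number of overpartitions of $n$.

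\begin{lemma}\label{count}
The number of states of size $n$ is finite, and it is $O(\ov p(n)\,n\log^2n)$ for
$n\ge2$.
\end{lemma}

\begin{proof}
Let $G:=\sum_{n\ge0}\ov p(n)q^n$ and $\Delta_i:=\sum_{N\ge1}\sigma_i(N)q^N$, where
$\sigma_i(N):=\sum_{a\mid N}a^i$. In this proof $\ll$ compares series coefficientwise,
up to an absolute constant.

Fix $\lambda$. For $N\ge1$ there are $O(\sigma_0(N))$ pairs $(h,j)$ with $j(j+dh)=N$, and
the sum of $|h+2j/d|$ over them is $O(\sigma_1(N))$. Similarly there are
$O(\sigma_0(N))$ pairs $(k,r)$ with $dkr=N$, and the sum of $|k|$ over them is
$O(\sigma_1(N))$. High states have $m\le\rho$ and low states have $m\ge\rho$. So (A) and
(B) give the following bounds:
\begin{itemize}
\item $|h|\le|\rho|+|k|$ if $j=0$;
\item $|k|\le|\rho|+|h+2j/d|$ if $r=0$;
\item $|h|+|k|\le|\rho|$ if $j=r=0$.
\end{itemize}
Hence
\[
\sum_Sq^{|S|}\ll\sum_\lambda q^{|\lambda|}
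\bigl(\Delta_0^2+|\rho(\lambda)|\Delta_0+\Delta_1+\rho(\lambda)^2+1\bigr).
\]
Let $a\ge1$. Apply $\psi^{-1}$ to $(\lambda,a,1)$ if $\rho(\lambda)\ge a$, and $\psi$ to
$(\lambda,-a,0)$ if $\rho(\lambda)\le-a$. This shows that at most
$4\ov p(n-da-1)\le4\ov p(n-a)$ overpartitions of $n$ have $|\rho|\ge a$. Therefore
$\sum|\rho|q^{|\lambda|}\ll G\Delta_0$ and $\sum\rho^2q^{|\lambda|}\ll G\Delta_1$, and
\[
\sum_Sq^{|S|}\ll G\,(1+\Delta_0^2+\Delta_1).
\]
By Ingham's theorem \cite{In}, the coefficient of $q^N$ in $\Delta_0^2$ is asymptotic to
$6\pi^{-2}\sigma_1(N)\log^2N$. Finally $G=\prod(1+q^n)/(1-q^n)$ gives
$qG'/G=2\Delta_1(q)-2\Delta_1(q^2)$. This dominates $\Delta_1$, because
$\sigma_1(2N)\ge2\sigma_1(N)$. So $\sum_N\sigma_1(N)\ov p(n-N)\le n\ov p(n)$, and the
lemma follows.
\end{proof}

\noindent\emph{The move $D$.} If the flag of $S$ is trivial, put $D(S):=S$. If it is
non-trivial and low, apply $\psi$ to it and decrease $j$ by $1$. At the same time
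decrease $r$ by $1$ if $k\ne0$, and change $\eta$ from $1$ to $0$ if $k=0$. If the flag
is non-trivial and high, perform the inverse operations.

\begin{lemma}\label{D}
The map $D$ is an involution on states. It preserves the size and $h$, and it reverses
the sign away from its fixed points. There is one fixed point of size $0$, and it has
$h=0$ and sign $+1$. Each fixed point of size $n\ge1$ has a \emph{type}
$(x,y,z)\in\T_d(n)$, defined by
\[
x=|r|,\qquad y-z=dh,\qquad \min(y,z)=|j| .
\]
Each $(x,y,z)\in\T_d(n)$ is the type of exactly $\omega(x,y,z)$ fixed points, all of sign
\[
s_d(x,y,z):=-(-1)^{x+2z/d}.
\]
\end{lemma}

\begin{proof}
Decreasing $j$ by $1$ decreases $m$ by $2/d$, in agreement with Lemma \ref{adjoint}. The
move preserves $j-\beta$, and it preserves $r-\beta$ when $k\neq0$. When $k=0$, the last
two conditions of \eqref{state} say that $r=0$ and $\eta=\beta$. So $D$ is an involution
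on states. When a low state is moved, its size changes by
\[
(dm-1)+(1-2j-dh)-dk=0 .
\]
The sign is reversed through $(-1)^r$ if $k\ne0$, and through $\sg(k-\eta)$ if $k=0$.

A fixed point has $\lambda=\emptyset$, $k=-h-2j/d$ and $\beta=1-\epsilon$. If its size is
$0$, then $j=r=0$, and (A) and (B) force $h=k=\eta=\beta=0$. In general $hj\ge0$, so
$yz=j(j+dh)$ and $y+z=d|k|$. The size is therefore $yz+x(y+z)$.

Now fix a triple in $\T_d(n)$. It determines $h$, and by (A) and (B) it also determines
\[
j=\sg(h)\min(y,z),\qquad k=-\sg(h)(y+z)/d\ne0,\qquad r=-\sg(h)\,x .
\]
Both values of $\eta$ are allowed. For $h\ge0$, the conditions \eqref{state} say that
$\min(y,z)\ge\beta$ and $x\ge1-\beta$. For $h<0$ they say that $\min(y,z)\ge1-\beta$ and
$x\ge\beta$. At most one coordinate of the triple vanishes. So both values of $\beta$ are
allowed if $xyz>0$, and exactly one otherwise. The sign is
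$-(-1)^{2j/d+r}=s_d(x,y,z)$.
\end{proof}

\noindent\emph{The move $L$.} This move keeps $\lambda$ and $j$. Put
\[
e:=\rho(\lambda)+\epsilon-1-h-2j/d,
\]
so that $S$ is high exactly when $k\le e$. To \emph{toggle} $\epsilon$ or $\eta$ is to
exchange the values $0$ and $1$. Apply the first rule below whose hypothesis holds. If
there is none, put $L(S):=S$.
\begin{itemize}
\item[(L1)] If $j=0$ and $h-\epsilon\ne-1$, toggle $\epsilon$ and keep $h-\epsilon$ fixed.
\item[(L2)] If $r\ne0$, replace $(k,r)$ by $(-k,-r)$. When $j=0$, also reset
$(h,\epsilon)$ to $(0,1)$ if the new $k$ is at most $\rho(\lambda)$, and to $(-1,0)$
otherwise.
\item[(L3)] If $k-\eta\ne e$, toggle $\eta$ and keep $k-\eta$ fixed.
\item[(L4)] If $j\ne0$, toggle $\epsilon$. With the new value of $e$, reset $(k,\eta)$ to
$(e,0)$ if $e\ge0$, and to $(e+1,1)$ if $e<0$.
\end{itemize}

\begin{lemma}\label{L}
The map $L$ is an involution on states. It preserves the size, and it reverses the sign
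away from its fixed points. For each overpartition $\lambda$ there is exactly one fixed
point $S_\lambda$ with first entry $\lambda$. It has size $|\lambda|$ and sign
$(-1)^{\rho}$, where $\rho=\rho(\lambda)$, and it is given by
\[
S_\lambda=\begin{cases}
(\lambda,1;\,0,0;\,\rho,0,0)&\text{if }\rho\ge0,\\
(\lambda,0;\,-1,0;\,\rho+1,0,1)&\text{if }\rho<0.
\end{cases}
\]
\end{lemma}

\begin{proof}
No rule changes any of the three terms of $|S|$. We check that each rule is a
sign-reversing involution on the set of states to which it is applied.

Rule (L1) preserves $e$, and hence $\beta$. It exchanges two consecutive values of $h$
other than the pair $-1,0$. So it preserves $\sg(h)$ and \eqref{state}, and it reverses
$(-1)^h$.

Rule (L2) preserves (B) and reverses $\sg(k-\eta)$. If $j\ne0$, then (A) does not involve
$\beta$. If $j=0$, then $h-\epsilon=-1$ and $e=\rho$. In that case (A) says precisely that
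$(h,\epsilon)$ is determined by $k$ as in the rule, and $\sg(h)(-1)^h=1$ for both values
of $h$.

In the remaining cases $r=0$. Rule (L3) exchanges two consecutive values of $k$ other
than the pair $e,e+1$. So it preserves $\beta$ and \eqref{state}, and it reverses
$(-1)^k$.

Suppose finally that $k-\eta=e$. The choice $(k,\eta)=(e,0)$ is high and the choice
$(e+1,1)$ is low. So (B) allows only the first if $e\ge0$, and only the second if $e<0$.
In either case
\begin{equation}\label{end}
\sg(k-\eta)(-1)^k=(-1)^e .
\end{equation}
Rule (L4) changes $e$ by $1$ and does not affect (A). It is therefore a sign-reversing
involution.

The states left over have $j=r=0$, $h-\epsilon=-1$ and $k-\eta=e=\rho$. By what we have
just seen, they are the $S_\lambda$, and \eqref{end} gives their sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refine}]
We evaluate $Z:=\sum_Ss(S)(-w)^hq^{|S|}$ in two ways. By Lemma \ref{D}, $Z$ equals the
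right hand side of the theorem.

On the states with $j\neq0$, the involution $L$ preserves $h$ and has no fixed points. So
$Z$ is also the sum over the states with $j=0$. Fix $\lambda$ and $h$, and put
$t:=\rho(\lambda)-h$. The two values of $\epsilon$ correspond to $e=t-1$ and $e=t$. Write
$[X]$ for $1$ if $X$ holds and $0$ if not. The expression $[k\le e]-[h<0]$ equals
$\sg(h)$ when (A) holds, and $0$ when it fails.

For $r=0$, toggling $\eta$ as in (L3) cancels all terms except those with $k-\eta=e$. By
\eqref{end}, these terms contribute $w^hq^{|\lambda|}$ times
\[
\sum_{e\in\{t-1,t\}}(-1)^e\bigl([e\ge0]-[h<0]\bigr)=[t=0].
\]
For $a,b\ge1$, the terms with $(k,r)=\pm(a,b)$ contribute $w^hq^{|\lambda|+dab}$ times
\[
-2(-1)^{a+b}\sum_{e\in\{t-1,t\}}[-a\le e<a].
\]
Summing over $h$ and $\lambda$ gives
\[
Z=\mathcal O_d(w;q)\Bigl(1+2\,\frac{1+w}{1-w}\sum_{a,b\ge1}(-1)^{a+b}(w^a-w^{-a})q^{dab}\Bigr).
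\]
Kronecker's identity (see \cite[Section 1]{Mo2}) states that
\begin{multline*}
1+\frac{(1-u)(1-v)}{1-uv}\sum_{a,b\ge1}(u^av^b-u^{-a}v^{-b})q^{ab}\\
=\prod_{n\ge1}\frac{(1-q^n)^2(1-uvq^n)(1-q^n/(uv))}{(1-uq^n)(1-q^n/u)(1-vq^n)(1-q^n/v)} .
\end{multline*}
With $u=-w$ and $v=-1$, it shows that $Z=\mathcal O_d(w;q)P(w;q^d)$.
\end{proof}

\section{The walk and the proof of Theorem \ref{main}}\label{walk}

We first record how triples count classes of forms. The correspondence is classical; see
Mordell \cite{Md}.

\begin{lemma}\label{forms}
For $n\ge1$ we have
\begin{gather*}
\sum_{\T_1(n)}\omega s_1=(-1)^{n+1}\bigl(4H(4n)+8H(n)\bigr),\qquad
\sum_{\T_2(n)}\omega s_2=4H(4n)-16H(n),\\
-\sum_{\T_1(n)}\omega\,(-1)^{x+y+z}=(-1)^n\bigl(12H(4n)-24H(n)\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The triples in $\T_1(n)$ with $x\le y\le z$ correspond bijectively to the forms
$[a,2b,c]=[x+y,2x,x+z]$ of discriminant $-4n$ with $0\le2b\le a\le c$. The classes of
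$[a,\pm2b,c]$ together contribute to $H(4n)$ the amount
\begin{itemize}
\item $2$ if $0<x<y<z$;
\item $1$ if exactly one of these three inequalities is replaced by an equality;
\item $\frac12$ if $0=x<y=z$;
\item $\frac13$ if $x=y=z$.
\end{itemize}
The sum of $\omega$ over the distinct permutations of the triple is $24$, $12$, $6$ and
$4$ respectively. So $\T_1(n)$ has total multiplicity $12H(4n)$.

The three coordinates have the same parity exactly when the form is twice an integral
form of discriminant $-n$. These triples therefore have total multiplicity $12H(n)$. By
symmetry, the triples in which a specified coordinate differs in parity from the other
two have total multiplicity $4H(4n)-4H(n)$. Whenever two coordinates have the same
parity, it is the parity of $n$. The three formulas follow on adding the contributions
of these four classes of triples.
\end{proof}

Fix $n\ge1$. The fixed points of $D$ of size $n$ have both signs. We now pair off those
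whose type is not in $\T_d^*(n)$. When we match two equinumerous sets of fixed points, we
do so in the lexicographic order of $(h,\epsilon,\eta)$.

Let $d=1$. If $x\not\equiv y\pmod2$, match the fixed points of type $(x,y,z)$ with those
of type $(y,x,z)$. This reverses the sign. The remaining types form $\T_1^*(n)$. They
have $x\equiv n\pmod 2$, so they all have sign $(-1)^{n+1}$.

Let $d=2$, and put $u:=\min(y,z)$ and $g:=|y-z|/2$. Then
\[
n=u^2+2u(g+x)+2gx,\qquad s_2=-(-1)^{u+x}.
\]
The number of fixed points with given $(u,g,x)$ is $2(1+[g>0])(1+[x>0])$ if $u>0$, and $4$
if $u=0$. This number and $n$ are both symmetric in $g$ and $x$. If
$g\not\equiv x\pmod2$, match the fixed points belonging to $(u,g,x)$ with those belonging
to $(u,x,g)$. This reverses the sign. The remaining types form $\T_2^*(n)$. They satisfy
$n\equiv u^2+2x\pmod4$, so their sign is $+1$ if $n\equiv1,2\pmod4$, and $-1$ otherwise.

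Let $D^*$ be the involution obtained from $D$ by adding these matchings. Its fixed points
of size $n$ are the fixed points of $D$ with type in $\T_d^*(n)$, and they all have the
same sign.

\medskip
\noindent\emph{The walk.} Given an overpartition $\lambda$ of $n$, start at $S_\lambda$.
Apply $D^*,L,D^*,L,\dots$ until the next move fixes the current state. If the last state
is $S_\mu$, put $\iota(\lambda):=\mu$. If it is a fixed point of $D^*$, we say that the
walk stops at its type.
\medskip

For example, with $d=1$ we find that $\iota(2+2)=\ov3+1$:
\begin{align*}
(2+2,1;0,0;0,0,0)&\xrightarrow{D^*}(3,0;0,1;0,0,1)\xrightarrow{\mathrm{L4}}(3,1;0,1;0,0,0)\\
&\xrightarrow{D^*}(\emptyset,0;0,2;0,0,1)\xrightarrow{\mathrm{L3}}(\emptyset,0;0,2;-1,0,0)\\
&\xrightarrow{D^*}(2,1;0,1;-1,-1,0)\xrightarrow{\mathrm{L2}}(2,1;0,1;1,1,0)\\
&\xrightarrow{D^*}(\ov3+1,1;0,0;1,0,0).
\end{align*}

\begin{proof}[Proof of Theorem \ref{main}]
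Join each state of size $n$ to its images under $D^*$ and $L$, omitting loops. The
resulting graph is finite by Lemma \ref{count}. It is a disjoint union of alternating
paths and cycles, and adjacent states have opposite signs. The ends of the paths are the
states $S_\lambda$ and the fixed points of $D^*$. No state is of both kinds, since the
latter have an empty overpartition. The walk from $\lambda$ runs along the path that
begins at $S_\lambda$, so it stops at the other end of that path.

A path whose ends are of the same kind has an odd number of edges, so its ends have
opposite signs. For paths joining $S_\lambda$ to $S_\mu$, this proves $(i)$.

Since the fixed points of $D^*$ all have one sign, no path joins two of them. Each of
them is therefore joined to a unique $S_\lambda$, by a path with an even number of edges.
So the walk is a sign-preserving bijection from $\E_d(n)$ to the fixed points of $D^*$ of
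size $n$. Lemma \ref{D} gives the multiplicities. Moreover
$\#\E_d(n)=|\sum_{\T_d(n)}\omega s_d|$, which is evaluated in Lemma \ref{forms}. This
proves $(ii)$.

Each state lies on the walks of at most two overpartitions. Hence $(iii)$ follows from
Lemma \ref{count}.
\end{proof}

\section{Proof of the corollaries and of Proposition \ref{sharp}}

\begin{proof}[Proof of Corollary \ref{recover}]
We have $P(-1;q)=1$. Also $\Theta(-q)=\prod(1-q^n)/(1+q^n)$, so that
$P(1;q)=\Theta(-q)^4$ and $\mathcal O_1(1;q)=1/\Theta(-q)$. The three formulas now follow
from Theorem \ref{refine} and Lemma \ref{forms}. Eliminating $H(4n)$ between them gives
\eqref{BL}, in which all constant terms equal $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{notch}]
Let $\mathcal R$ be the set of exceptions in the statement. Since $n$ is odd, $x$ and $y$
are odd for every $(x,y,z)\in\T_1^*(n)$. Assign to this triple the $(x+z)\times(y+z)$
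rectangle with a $z\times z$ notch. This is a bijection onto the notched rectangles of
area $n$ and even rank. The shape has two part sizes if $z>0$ and one if $z=0$, so it can
be overlined in $\omega(x,y,z)$ ways.

Given a fixed point of $D^*$ of type $(x,y,z)$, let $\eta$ decide whether the largest part
of this shape is overlined. If $z>0$, let $\epsilon$ do the same for the smallest part.
Composing with the walk gives a bijection $\gamma:\E_1(n)\to\mathcal R$.

Starting from an element of $\E_1(n)\setminus\mathcal R$, iterate $\gamma$ until the
result leaves $\E_1(n)$. This is a bijection from $\E_1(n)\setminus\mathcal R$ to
$\mathcal R\setminus\E_1(n)$, and both sets consist of overpartitions of even rank.
Extended by the identity, it is a parity-preserving bijection from the complement of
$\mathcal R$ to the complement of $\E_1(n)$. Conjugating $\iota$ by it gives the required
involution.
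\end{proof}

\begin{proof}[Proof of Corollary \ref{moments}]
Put $w=-e^v$ in Theorem \ref{refine}. We have
\[
\log P(-e^v;q^d)=4\sum_{\substack{a,b\ge1\\ a\text{ odd}}}\frac{\cosh(av)-1}{a}\,q^{dab}.
\]
This series involves only terms $v^iq^N$ with $i\ge2$ and $N\ge1$, and their coefficients
are $O_{i,\varepsilon}(N^{i-1+\varepsilon})$. These properties are preserved under
products, so they hold for $1/P(-e^v;q^d)-1$. On the right hand side of Theorem
\ref{refine}, the coefficient of $v^iq^N$ with $N\ge1$ is
$O(N^iH(4N))=O(N^{i+1/2+\varepsilon})$. Now multiply the two series and extract the
coefficient of $v^kq^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $q=e^{-t}$ with $t>0$. Fourier inversion and Poisson summation give
\begin{gather*}
\frac{4q^{dn}}{(1+q^{dn})^2}=\int_{-\infty}^{\infty}
\frac{2\xi\,e^{in\xi}}{d^2t^2\sinh(\pi\xi/(dt))}\,\mathrm d\xi,\\
\sum_{n\in\Z}(-1)^nq^{n^2}e^{in\xi}=\sqrt{\frac\pi t}\sum_{\nu\text{ odd}}
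e^{-(\xi-\pi\nu)^2/(4t)} .
\end{gather*}
So the sum over $\Z$ in \eqref{Md} is the integral of a sum of positive terms. Keep only
the term $\nu=1$ and the range $|\xi-\pi(1-\frac2d)|\le t$. The second formula with
$\xi=0$ gives $\Theta(-q)\sim2\sqrt{\pi/t}\,e^{-\pi^2/(4t)}$ as $t\to0$. We conclude that
\[
\sum_{n\ge0}\ov\alpha_d(n)e^{-tn}\ge
\exp\Bigl(\frac{\pi^2(1-2/d)^2+o(1)}{4t}\Bigr).
\]
If $|\ov\alpha_d(n)|\le e^{c\sqrt n}$ held for all large $n$, the left hand side would be
at most $\exp((c^2+o(1))/(4t))$. This contradicts $c<\pi(1-2/d)$.
\end{proof}

\end{document}
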